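\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newenvironment{proof}
{\noindent {\em Proof.}} {\hfill $\Box$\medskip}

\numberwithin{thm}{section} \numberwithin{cor}{section}
\numberwithin{pro}{section}
\numberwithin{lem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\Dir}{\mathcal D}
\newcommand{\en}{\mathfrak e}
\newcommand{\madm}{m_{\mathrm{ADM}}}

\begin{document}
\title{Convergence of the Wang--Yau quasilocal mass to the ADM mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the infimum of the Wang--Yau quasilocal energy over all time functions that are admissible on a given asymptotically flat slice. We prove that it converges to the ADM mass along coordinate spheres, and along the dilations of any strictly convex surface, for every decay rate $q>1/2$. Along an arbitrary exhaustion by spheres with spacelike mean curvature vector, its lower limit is at least the ADM mass.
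\end{abstract}

\section{Review of the definition of quasilocal mass}

Wang and Yau \cite{wy1, wy2} assign a quasilocal energy to a spacelike 2-sphere and a time function $\tau$ on it. Their quasilocal mass is the infimum of this energy over the admissible $\tau$. In \cite{wy3} they recover the ADM energy-momentum from large coordinate spheres, using the three-parameter family of time functions that are linear on the isometric embedding into $\R^3$. Miao, Tam and Xie \cite{mtx1} showed that the minimum over this family tends to the ADM mass. The mass, however, is an infimum over a noncompact, infinite-dimensional set, and these results can bound it only from above. The minimizing properties known for other time functions are local, or assume axial symmetry \cite{mtx2, cwy1, cwy2}. The noncompactness is a real issue: Chow \cite{ch} found surfaces in pp-waves whose mass vanishes although every admissible energy is positive.

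In this article we prove the missing lower bound (Theorem \ref{lower}). It requires no bound on the time functions and no control of the shape of the surfaces. We also extend the limit formula of \cite{wy3} to convex surfaces and to decay rates $q>1/2$ (Theorem \ref{energy}). Together these show that the mass converges to $\sqrt{E^2-|P|^2}$ (Theorem \ref{main}).

One restriction should be stated at the outset. Admissibility involves a spacelike filling of the surface, and we always use the filling provided by the given slice. In \cite{wy2} the filling may vary with $\tau$ inside a spacetime. Our upper bound carries over to that larger class, but we do not prove the lower bound for it.

\medskip

Throughout, $(M,g,k)$ is a smooth, connected, orientable three-dimensional initial data set with connection $D$. It satisfies the dominant energy condition $\mu\geq |J|$, where
\[2\mu=R_g+(\tr k)^2-|k|^2,\qquad J=\dv (k-(\tr k)g).\]
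We allow a compact boundary, provided $H>|\tr_{\partial M}k|$ on it for the normal pointing out of $M$. Data with several asymptotically flat ends, such as Schwarzschild data, take this form when all ends but one are cut along large spheres.

Let $\Sigma$ be an embedded 2-sphere which, together with $\partial M$, bounds a compact region $\Omega$. Let $\sigma$, $\nu$ and $H$ be its metric, outward normal and mean curvature. We always assume $H>|\tr_\Sigma k|$, so that the mean curvature vector is spacelike. For functions $\tau,\theta$ on $\Sigma$, set
\[\mathcal G(\tau,\theta)=\int_\Sigma \sqrt{1+|\nabla\tau|^2}\,(H\cosh\theta-\tr_\Sigma k\,\sinh\theta)-\langle\nabla\theta,\nabla\tau\rangle+k(\nu,\nabla\tau)\,dv_\sigma .\]
Suppose $\hat\sigma=\sigma+d\tau^2$ has positive Gauss curvature, and let $\hat H$ be the mean curvature of its isometric embedding into $\R^3$. By \cite[\S\S 2--3]{wy2}, the quasilocal energy is
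\begin{equation}\label{qle}
E(\Sigma,\tau)=\frac1{8\pi}\Big(\int_\Sigma\hat H\,dv_{\hat\sigma}-\min_\theta\mathcal G(\tau,\theta)\Big).
\end{equation}
The minimum is attained at the canonical gauge, the unique solution of
\begin{equation}\label{canon}
\sqrt{1+|\nabla\tau|^2}\,(H\sinh\theta-\tr_\Sigma k\,\cosh\theta)+\Delta\tau=0 .
\end{equation}

For a function $f$ on an open subset of $M$, write
\[\tilde g=g+df^2,\qquad W=\sqrt{1+|Df|^2},\qquad v=\frac{Df}{W},\qquad B=\frac{D^2f}{W}-k,\]
and let $Y^i=B^{ij}v_j-v^i\tr_gB$. Jang's equation is $\tr_{\tilde g}B=0$. For a solution, $Y$ is the $\tilde g$-dual of $B(v,\cdot)$, and the Schoen--Yau identity \cite{sy} reads
\begin{equation}\label{sy}
\tilde R=2(\mu-J(v))+|B|^2+2|Y|^2-2\dv Y .
\end{equation}
Here and below, norms of $B$ and $Y$, and $\dv Y$, are taken in $\tilde g$.

If $f=\tau$ on $\Sigma$, put $h=\tilde H-\langle Y,\tilde\nu\rangle$, where $\tilde H$ and $\tilde\nu$ are the mean curvature and normal of $\Sigma$ in $\tilde g$. By \cite[Theorem 4.1]{wy2}, $h\,dv_{\hat\sigma}$ is the integrand of $\mathcal G(\tau,\theta_f)$, where $\sinh\theta_f=\nu(f)/\sqrt{1+|\nabla\tau|^2}$. In particular,
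\begin{equation}\label{bdry}
\int_\Sigma h\,dv_{\hat\sigma}=\mathcal G(\tau,\theta_f).
\end{equation}
Neither integrand involves $D^2f(\nu,\nu)$, so this holds for every extension $f$ of $\tau$, whether or not it solves Jang's equation.

A {\em Jang solution} for $\tau$ is a smooth solution $f$ of Jang's equation with $f|_\Sigma=\tau$, defined on a connected relatively open set $\mathcal U\subset\Omega\setminus\partial M$ containing $\Sigma$, whose graph is closed in $\Omega\times\R$. Every smooth $\tau$ has one. It is a component of the limit, as $t\downarrow0$, of the solutions of $\tr_{\tilde g}B=tf$ with boundary values $\tau$ on $\Sigma$ and $c/t$ on $\partial M$, for a small $c>0$. See \cite[Proposition 4]{sy}, \cite[\S 2]{ei} and \cite[\S 3]{aem}.

We call $\tau$ {\em admissible} if $\hat\sigma$ has positive Gauss curvature and some Jang solution for $\tau$ has $h>0$. When $\mathcal U=\Omega$, this is \cite[Definition 5.1]{wy2} with the filling $\Omega$. As in \cite{zay, ch}, we also allow blow-up at apparent horizons. The quasilocal mass is
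\[m(\Sigma)=\inf\{E(\Sigma,\tau):\tau\text{ is admissible}\}.\]

\section{General lower bound for quasilocal energy}

Fix an admissible $\tau$ and a Jang solution $f$ with $h>0$. We identify its graph $G$ with $(\mathcal U,\tilde g)$, a complete spin manifold with boundary $(\Sigma,\hat\sigma)$. Let $\nabla$ and $\Dir$ be its connection and Dirac operator. For a spinor $\psi$ define
\begin{align*}
\en(\psi)&=4|\nabla\psi|^2+(\tilde R+2\dv Y)|\psi|^2+2Y(|\psi|^2),\\
F(\psi)&=4\,\mathrm{Re}\langle\psi,\nabla_{e_i}\psi+e_i\cdot\Dir\psi\rangle\, e_i+2|\psi|^2Y .
\end{align*}
The Lichnerowicz formula gives
\begin{equation}\label{lich}
\dv F(\psi)=\en(\psi)-4|\Dir\psi|^2 .
\end{equation}
From (\ref{sy}) and $4|Y||\psi||\nabla\psi|\le3|\nabla\psi|^2+\frac43|Y|^2|\psi|^2$ we obtain
\begin{equation}\label{coer}
\en(\psi)\geq|\nabla\psi|^2+\tfrac23(|B|^2+|Y|^2)|\psi|^2 .
\end{equation}
Complete the compactly supported spinors, whose support may meet $\Sigma$, in the norm $(\int_G\en(\psi)+\int_\Sigma|\psi|^2)^{1/2}$. By (\ref{coer}) and Kato's inequality, the completion lies in $H^1_{loc}$. Let $\mathcal H$ be its subspace on which $\Dir\psi=0$.

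The next statement adapts the argument of Shi and Tam \cite{st}, in the form used in \cite[Theorem 5.1]{wy2}. The new point is that the corner may have the unfavorable sign, if the interior energy pays for it.

\begin{pro}\label{corner}
Let $\beta\geq0$ be a smooth function on $\Sigma$ such that $\int_G\en(\psi)\geq2\int_\Sigma\beta|\psi|^2$ for all $\psi\in\mathcal H$. Then $8\pi E(\Sigma,\tau)\geq\int_\Sigma\beta\,dv_{\hat\sigma}$.
\end{pro}

\begin{proof}
Since $h+\beta>0$, \cite[Theorem 2.1 and Lemma 4.2]{st} provide a scalar-flat exterior $\mathcal X$, asymptotically flat of order one, with boundary metric $\hat\sigma$ and boundary mean curvature $h+\beta$. Its mass satisfies
\[8\pi m_{\mathcal X}\le\int_\Sigma(\hat H-h-\beta)\,dv_{\hat\sigma}.\]
By (\ref{qle}) and (\ref{bdry}), it suffices to show that $m_{\mathcal X}\geq0$.

Glue $G$ to $\mathcal X$ in Fermi coordinates. The result $Z$ is complete and has a Lipschitz metric. Let $\mathcal V$ be the completion of the compactly supported spinors on $Z$ in the norm
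\[\|\psi\|^2=\int_G\en(\psi)+4\int_{\mathcal X}|\nabla\psi|^2 .\]
By the Sobolev inequality on $\mathcal X$, this norm controls $H^1_{loc}$, and the trace $\mathcal V\to L^2(\Sigma)$ is compact. Integrate (\ref{lich}) over $G$ and the Lichnerowicz formula over $\mathcal X$. The terms containing the Dirac operator of $\Sigma$ cancel, leaving
\begin{equation}\label{glued}
4\int_Z|\Dir\psi|^2=\|\psi\|^2-2\int_\Sigma\beta|\psi|^2\qquad(\psi\in\mathcal V).
\end{equation}
Hence $\Dir:\mathcal V\to L^2$ has closed range.

Let $\phi\in L^2$ be orthogonal to the range. Then $\Dir\phi=0$, and $\phi\in H^1_{loc}$ by elliptic regularity \cite{bc}. Choose exhausting cutoff functions $\chi_j$, equal to $1$ near $\Sigma$, with $|\nabla\chi_j|\le1/j$. By (\ref{glued}) the sequence $\chi_j\phi$ is Cauchy in $\mathcal V$. Thus $\phi\in\mathcal V$ and $\phi|_G\in\mathcal H$. Now (\ref{glued}) and the hypothesis give $\nabla\phi=0$ on $\mathcal X$. As $\phi\in L^2$, it vanishes on $\mathcal X$, and then (\ref{glued}) gives $\phi=0$. So $\Dir$ is onto.

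There is therefore a harmonic spinor $\psi\in\psi_\infty+\mathcal V$, where $\psi_\infty$ is supported in $\mathcal X$ and is a constant unit spinor near infinity. Witten's boundary term \cite{wi, ba} turns (\ref{glued}) into
\[16\pi m_{\mathcal X}=\|\psi\|^2-2\int_\Sigma\beta|\psi|^2.\]
This is nonnegative because $\psi|_G\in\mathcal H$.
\end{proof}

We shall use this in the following scalar form. Its advantage is that the weight $w$ is normalized on $\Sigma$, so the exterior $\mathcal X$ never has to be estimated.

\begin{thm}\label{scalar}
Let $G^\circ\subset G$ be a smooth compact connected domain containing a collar of $\Sigma$. Let $\epsilon>0$, and let $V\geq0$ be bounded on $G^\circ$ and smooth near $\Sigma$. Suppose
\begin{equation}\label{hyp}
\int_G\en(\psi)\geq\int_{G^\circ}\epsilon\,\big|\nabla|\psi|\big|^2+V|\psi|^2\qquad\text{for all }\psi\in\mathcal H .
\end{equation}
Let $w$ solve $\epsilon\Delta w=Vw$ on $G^\circ$, with $w=1$ on $\Sigma$ and zero normal derivative on $\partial G^\circ\setminus\Sigma$. Then
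\[16\pi E(\Sigma,\tau)\geq\int_{G^\circ}\epsilon|\nabla w|^2+Vw^2 .\]
\end{thm}

\begin{proof}
The maximum principle gives $0<w\le1$, so $\beta=\frac\epsilon2\tilde\nu(w)\geq0$. For $\chi\in H^1(G^\circ)$, integration by parts yields
\[\int_{G^\circ}\epsilon|\nabla\chi|^2+V\chi^2=\epsilon\int_{G^\circ}w^2|\nabla(\chi/w)|^2+2\int_\Sigma\beta\chi^2 .\]
With $\chi=|\psi|$, this verifies the hypothesis of Proposition \ref{corner}. With $\chi=w$, it evaluates $\int_\Sigma\beta$.
\end{proof}

By (\ref{coer}), condition (\ref{hyp}) always holds for $\epsilon=1$ and $V=\frac23(|B|^2+|Y|^2)$. In particular, $E(\Sigma,\tau)\geq0$.

\section{Relating the lower bound to the ADM mass}

From now on $M$ is the union of a compact set and an end $\{r=|x|\geq1\}\subset\R^3$. With $\gamma=g-\delta$, we assume that $\mu$ and $J$ are integrable and that, for some $q>1/2$,
\[\partial^j\gamma=O(r^{-q-j})\quad(0\le j\le3),\qquad \partial^jk=O(r^{-1-q-j})\quad(0\le j\le1).\]
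Three derivatives of the metric are also used in \cite{fst}, on which \cite{wy3} relies. We may assume $q<1$. Put
\[U_i=\partial_j\gamma_{ij}-\partial_i\gamma_{jj},\qquad p_{ij}=k_{ij}-k_{ll}\delta_{ij}.\]
The Euclidean divergences of $U$ and $p$ are integrable. Hence their fluxes through any surface enclosing $\{r\le\rho\}$ converge as $\rho\to\infty$, uniformly in the surface. The limits are $16\pi E$ and $8\pi P$, where $(E,P)$ is the ADM energy-momentum. For $a\in\R^3$ write
\[e(a)=\sqrt{1+|a|^2}\,E-a\cdot P .\]
The positive mass theorem gives $E\geq|P|$; in our setting this also follows from \S\ref{convex}. Thus
\[\madm=\sqrt{E^2-|P|^2}=\inf_a e(a).\]

\begin{thm}\label{lower}
Let $\Sigma_n$ be embedded 2-spheres in the end with $H>|\tr_{\Sigma_n}k|$. Suppose $\Sigma_n$ encloses $\{r\le R_n\}$, where $R_n\to\infty$. Then for any admissible time functions $\tau_n$ on $\Sigma_n$,
\[\liminf_{n\to\infty}E(\Sigma_n,\tau_n)\geq\madm .\]
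\end{thm}

The proof occupies this section. We may assume that $E>|P|$ and, after passing to a subsequence, that $E(\Sigma_n,\tau_n)$ converges to a finite limit. Let $f_n$ be Jang solutions with $h>0$. We often omit the index $n$. Constants are independent of $n$.

\subsection{Estimates on the Jang graphs}

\begin{lem}\label{barrier}
There is $\rho_0$, depending only on $(M,g,k)$, with the following property. If $\Sigma$ encloses $\{r\le\rho_0\}$, every Jang solution is defined on $\Omega\cap\{r\geq\rho_0\}$ and satisfies $|f|\le\max|\tau|+2\max_\Sigma r$ there.
\end{lem}

\begin{proof}
For $R\geq\rho_0$ consider $b=-2\sqrt{R(r-R)}$ on $\{r\geq R\}$. With $\lambda=\sqrt{R/r}$, its vector field $v$ is $-\lambda Dr/\sqrt{1+\lambda^2(|Dr|^2-1)}$. So for $f=b$,
\[\tr_{\tilde g}B=\dv_g v-\tr_{\tilde g}k=-\tfrac32\sqrt R\,r^{-3/2}+O(r^{-1-q})<0\]
when $\rho_0$ is large. Likewise $-b$ is a strict subsolution.

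Suppose $f$ is defined on $\Omega\cap\{r\geq R\}$. Then $f-b$ has no interior maximum. It has none at a point of $\{r=R\}\setminus\Sigma$ either, since $b$ has infinite slope there. So its maximum is on $\Sigma$. The same holds for $-f-b$, and the stated bound follows on $\Omega\cap\{r\geq R\}$.

If $\Omega\setminus\mathcal U$ meets $\{r\geq\rho_0\}$, choose a point $x_*$ in it with largest $r$, and let $R\downarrow|x_*|$. Then $f$ is bounded along a sequence tending to $x_*$. This contradicts the closedness of the graph.
\end{proof}

From now on $G^\circ$ is the graph over $\Omega\cap\{r\geq\rho_0\}$, and $t$ is the coordinate on the factor $\R$.

\begin{lem}\label{hardy}
If $\rho_0$ is large, there are $\rho_1$ and $C$, depending only on $(M,g,k)$, with the following property. For $\rho\geq\rho_1$ and $t_0\in\R$, let $s^2=\rho^2+r^2+(t-t_0)^2$. Then every Lipschitz function $\varphi$ on $G^\circ$ that vanishes on $\Sigma$ satisfies
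\[\int_{G^\circ}\frac{\varphi^2}{s^2}\le C\int_{G^\circ}|\nabla\varphi|^2 .\]
\end{lem}

\begin{proof}
By Jang's equation, the mean curvature of the graph is $O(r^{-1-q})$. The Euclidean Hessian of $r$ on $\R^3\times\R$ has trace at least $1/r$ on every 3-plane, and that of $s^2$ has trace $6$. Therefore, on $G^\circ$,
\begin{equation}\label{lap}
\Delta r\geq\frac1{2r},\qquad\Delta\log s\geq\frac1{s^2}-\frac{Cr^{-q}}{sr}.
\end{equation}
Put $I=\int\varphi^2/s^2$, $I_1=\int\varphi^2/(sr)$ and $I_2=\int|\nabla\varphi|^2$. Multiply the first inequality by $\varphi^2/s$ and integrate by parts. The boundary term on $\{r=\rho_0\}$ has the favorable sign, so
\[I_1\le C(\sqrt{II_2}+I).\]

For $\ell>\rho_0$, take a cutoff $\zeta$ with $\zeta=0$ on $\{r\le\ell\}$, $\zeta=1$ on $\{r\geq\ell^2\}$, and $|\nabla\zeta|\le C/(r\log\ell)$. Multiplying the second inequality of (\ref{lap}) by $\zeta\varphi^2$ gives
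\[\int\frac{\zeta\varphi^2}{s^2}\le C\sqrt{II_2}+C\Big(\ell^{-q}+\frac1{\log\ell}\Big)I_1 .\]
Also $\int(1-\zeta)\varphi^2/s^2\le(\ell^2/\rho)I_1$. Choose $\ell$ large and then $\rho_1$ large. Adding the last two inequalities and absorbing gives $I\le C\sqrt{II_2}$.
\end{proof}

\begin{lem}\label{decay}
There are $\rho_2$ and $C$ such that
\[|B|+|Y|\le Cr^{-9/8}\quad\text{on }\{\rho_2\le r\le R_n/4\},\]
and the integral of $|B|^2+|Y|^2$ over the graph above this set is at most $C$.
\end{lem}

\begin{proof}
Fix $x_0$ with $\rho=|x_0|\in[\rho_2,R_n/4]$, and rescale $M\times\R$ by $1/\rho$. We use the standard interior estimates for Jang graphs; see \cite[Propositions 1 and 2]{sy} and \cite[Appendix A]{ei}. A graph of bounded mean curvature is an almost minimizing boundary, and in dimension four such boundaries have uniform local $C^{1,\alpha}$ bounds. By Schauder theory, a neighborhood $\mathcal B$ of $(x_0,f(x_0))$ in the graph is then a graph of bounded $C^{2,1/2}$ norm over a ball of fixed radius in its tangent space.

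Jang's equation is invariant under vertical translation. So the positive function $1/W$ solves the linearized equation on $\mathcal B$, whose coefficients are bounded. The Harnack inequality and $W^{2,p}$ estimates bound $\nabla\log W$ in $C^{1/2}$, after shrinking $\mathcal B$. Since
\begin{equation}\label{logW}
d\log W=B(v,\cdot)+k(v,\cdot),
\end{equation}
the rescaled tensors $B$ and $Y$ are bounded in $C^{1/2}(\mathcal B)$.

Return to the original scale. Apply Theorem \ref{scalar} with $\epsilon=1$ and $V=\frac23(|B|^2+|Y|^2)$, so that $\int|\nabla w|^2+Vw^2\le C$. Lemma \ref{hardy}, with $\varphi=1-w$ and $t_0=f(x_0)$, shows that the average of $(1-w)^2$ over $\mathcal B$ is at most $C/\rho$. On $\mathcal B$ we have $\Delta w=Vw$ with $0\le V\le C\rho^{-2}$. If $\rho_2$ is large, the Harnack inequality gives $w\geq c>0$ on a smaller ball, again denoted $\mathcal B$. This proves the integral bound.

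It also shows that the rescaled $L^2(\mathcal B)$ norms of $B$ and $Y$ are at most $C\rho^{-1/2}$. Let $S$ be the rescaled value of $|B|+|Y|$ at the center. By the H\"older bound, this function is at least $S/2$ on a ball of radius $cS^2$. Hence $S^8\le C/\rho$, which is the pointwise bound.
\end{proof}

\subsection{The asymptotic observer}

We next rule out that the observers degenerate to null ones. This is where $E>|P|$ is used. The final computation, on a slab, is in the spirit of the level set formulas for the mass in \cite{mi, hkk}.

\begin{pro}\label{observer}
After passing to a subsequence and subtracting constants, $f_n$ converges in $C^2_{loc}$ on some region $\{r\geq\rho_3\}$ to a function $f_\infty$. There is $a\in\R^3$ such that
\[\partial f_\infty\to a,\qquad \partial^2f_\infty=O(r^{-9/8}),\qquad\int_{r\geq\rho_3} r^{-2}|\partial f_\infty-a|^2+|\partial^2f_\infty|^2\,dx<\infty .\]
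\end{pro}

\begin{proof}
Differentiating $v=Df/W$ gives
\begin{equation}\label{Dv}
Dv=k-k(\cdot,v)v+Q,\qquad Q=B-B(\cdot,v)v .
\end{equation}
Take a $g$-orthonormal frame with $v=|v|e_3$, and let indices $b,c$ run over $1,2$. Then $e_1,e_2,e_3/W$ is $\tilde g$-orthonormal. We have $Q_{ib}=B_{ib}$ and $Q_{i3}=B_{i3}/W^2$. Using $B_{3b}^2=(|v|^2+W^{-2})B_{3b}^2$, we find $|Q|_g^2\le|B|^2+|Y|^2$. Since $dv_{\tilde g}=W\,dv_g$, Lemma \ref{decay} gives
\begin{equation}\label{Q}
|\partial v_n|\le Cr^{-9/8},\qquad\int W_n|Q_n|_g^2\,dv_g\le C
\end{equation}
on $\{\rho_2\le r\le R_n/4\}$. So a subsequence of $v_n$ converges locally uniformly to a Lipschitz field $v_\infty$, and $v_\infty$ has a limit $u$ at infinity with $|u|\le1$.

Suppose $|u|=1$, and rotate the coordinates so that $u=\partial_3$. We first show that $|v_\infty|=1$ for all large $r$. Given $x_0$ far out, choose a Euclidean unit vector $\xi\perp\partial_3$ with $\xi\cdot x_0\geq0$. Let $x(t)$, $0\le t\le T$, be the integral curve from $x_0$ of the $g$-orthogonal projection of $\xi$ onto $v_n^\perp$. For fixed $T$ and large $n$, its velocity stays within $1/10$ of $\xi$, so $|x(t)|\geq(|x_0|+t)/2$. The curve lies in a level set of $f_n$, so its speeds in $g$ and in $\tilde g$ agree. By (\ref{logW}) and Lemma \ref{decay}, $\log W_n$ changes along it by an amount bounded independently of $T$. As $W_n^{-2}=1-|v_n|^2$, we obtain
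\[1-|v_\infty(x_0)|^2\le C\sup_{r\geq T/2}(1-|v_\infty|^2).\]
The right side tends to zero as $T\to\infty$.

Thus $W_n\to\infty$ locally uniformly for large $r$, and (\ref{Q}) forces $Q_n\to0$ in $L^2_{loc}$. Write $v$ for $v_\infty$. It satisfies $Dv=k-k(\cdot,v)v$. Hence it is smooth, $\partial v=O(r^{-1-q})$, and $v=\partial_3+O(r^{-q})$. Summing the $(b,b)$ components of this equation in the asymptotic coordinates, with the index of $v$ lowered by $g$, gives
\[\partial_bv_b=\partial_b\gamma_{b3}-\tfrac12\partial_3\gamma_{bb}+k_{bb}+O(r^{-1-2q}).\]
Set $\omega_b=2v_b-\gamma_{b3}$. Then $\partial\omega=O(r^{-1-q})$, and the last equation says
\[U_3-2p_{33}=\partial_b\omega_b+O(r^{-1-2q}).\]

Consider the flux of $U_i-2p_{i3}$ out of the cylinder
\[\{|x^3|\le\rho,\ (x^1)^2+(x^2)^2\le R^2\},\qquad R\geq\rho.\]
The lateral side contributes $O(\rho R^{-q})$. On the two discs, the error term contributes $O(\rho^{1-2q})$, because $q>1/2$. The terms $\partial_b\omega_b$ give the difference of the fluxes of $\omega$ through the two boundary circles, which is $O(\rho R^{-q})$. Letting $R\to\infty$ and then $\rho\to\infty$, we get $E-P_3=0$. This contradicts $E>|P|$.

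Therefore $|u|<1$. Put $a=u/\sqrt{1-|u|^2}$. For $\rho_3$ large, $\limsup_n W_n\le C$ locally uniformly on $\{r\geq\rho_3\}$. Interior estimates give the $C^2_{loc}$ convergence, and $\partial f_\infty\to a$. The bounds on $\partial^2f_\infty$ follow from $D^2f=W(B+k)$ and Lemma \ref{decay}, since $k$ and $\partial\gamma$ are square integrable. The bound on $\partial f_\infty-a$ is the Euclidean Hardy inequality.
\end{proof}

\subsection{A flux formula and the proof of the lower bound}

For $a\in\R^3$ put $\bar g=\delta+a\otimes a$ and $u=a/\sqrt{1+|a|^2}$. Then $\bar g^{ij}=\delta^{ij}-u^iu^j$ and $dv_{\bar g}=\sqrt{1+|a|^2}\,dx$. For a function $f=a\cdot x+\phi$, set
\begin{gather*}
\tilde\gamma=\tilde g-\bar g,\qquad\bar U^i=(\bar g^{il}\bar g^{jm}-\bar g^{ij}\bar g^{lm})\partial_j\tilde\gamma_{lm},\\
\Xi_0=|\gamma|+|\partial\phi|,\qquad\Xi_1=|\partial\gamma|+|k|+|\partial^2\phi| .
\end{gather*}

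\begin{lem}\label{flux}
Where $\Xi_0$ is small, there is a skew-symmetric $\omega^{ij}$ such that
\[\bar U^i+2Y^i=U_i-2p_{ij}u^j+\partial_j\omega^{ij}+O(\Xi_0\Xi_1).\]
The $\bar g$-flux of $U_i-2p_{ij}u^j$ through large surfaces tends to $16\pi e(a)$.
\end{lem}

\begin{proof}
It suffices to compute the terms linear in $\phi$, $k$ and $\gamma$. A subscript $u$ denotes contraction with $u$. To first order,
\[\tilde\gamma=\gamma+a\otimes d\phi+d\phi\otimes a,\qquad B_{ij}=\frac{\partial_i\partial_j\phi}{\sqrt{1+|a|^2}}-u^l\Gamma^l_{ij}-k_{ij}.\]

With $\xi=\phi\, a$ and indices raised by $\bar g$, the function $\phi$ contributes $\partial_j(\partial^j\xi^i-\partial^i\xi^j)$ to $\bar U^i$. It contributes a constant multiple of $\partial_j(u^j\partial_i\phi-u^i\partial_j\phi)$ to $Y^i$. The tensor $k$ contributes $-p_{ij}u^j$ to $Y^i$. The contributions of $\gamma$ to $\bar U^i$ and to $2Y^i$ are, respectively,
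\begin{gather*}
U_i-\partial_u\gamma_{iu}-u^i\partial_j\gamma_{ju}+\partial_i\gamma_{uu}+u^i\partial_u\gamma_{jj},\\
-\partial_i\gamma_{uu}+2u^i\partial_j\gamma_{ju}-u^i\partial_u\gamma_{jj}.
\end{gather*}
Their sum is $U_i+\partial_j(u^i\gamma_{ju}-u^j\gamma_{iu})$. Finally, the limiting flux is $16\pi\sqrt{1+|a|^2}\,(E-u\cdot P)=16\pi e(a)$.
\end{proof}

Now take $a$ from Proposition \ref{observer}, and let $A_\rho=\{\rho\le r\le2\rho\}$, regarded as part of $G$. Write $o(1)$ for a quantity whose absolute value has an upper limit as $n\to\infty$ that tends to zero as $\rho\to\infty$. Such quantities are independent of the spinors below. For $f=f_n$, the proposition and $q>1/2$ give
\begin{equation}\label{small}
\sup_{A_\rho}(\Xi_0+\rho\,\Xi_1)=o(1),\qquad\int_{A_\rho}\rho^{-2}\Xi_0^2+\Xi_1^2=o(1).
\end{equation}

\begin{lem}\label{annulus}
For $\rho$ large, $n$ large depending on $\rho$, and every $\psi\in\mathcal H$,
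\[\int_G\en(\psi)+C\int_{A_\rho}|\nabla\psi|^2\geq(16\pi e(a)-o(1))\,\avg_{A_\rho}|\psi|^2,\]
where $C$ is independent of $\rho$ and $n$.
\end{lem}

\begin{proof}
Let $0\le\eta\le1$ be a radial cutoff, equal to $1$ inside $\{r=\rho\}$ and to $0$ outside $\{r=2\rho\}$, with $|d\eta|\le C/\rho$. Apply (\ref{lich}) to compactly supported approximations of $\psi$ and pass to the limit. This gives
\[\int_G\en(\psi)\geq\int_G\eta\,\en(\psi)=-\int_{A_\rho}d\eta(F(\psi))\,dv_{\tilde g}.\]

On $A_\rho$, use linear coordinates in which $\bar g$ is Euclidean, and trivialize spinors by the frame $\tilde g^{-1/2}\partial_i$. The usual expansion of Witten's boundary integrand \cite{ba} gives
\[\begin{split}F^i={}&2\,\mathrm{Re}\langle\psi,[e_i,e_j]\cdot\partial_j\psi\rangle+(\bar U^i+2Y^i)|\psi|^2\\
&+O\big(\Xi_0|\psi||\partial\psi|+\Xi_0\Xi_1|\psi|^2\big),\end{split}\]
where the commutator is the Clifford one. Replacing $dv_{\tilde g}$ by $dv_{\bar g}$ produces errors of the same form.

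Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the mean value over $A_\rho$. We have $|\partial\psi|\le C(|\nabla\psi|+\Xi_1|\psi|)$. So the Poincar\'e inequality and (\ref{small}) give
\begin{equation}\label{poin}
\int_{A_\rho}\rho^{-2}|\psi_1|^2+|\partial\psi|^2\le C\int_{A_\rho}|\nabla\psi|^2+o(1)|\psi_0|^2 .
\end{equation}
The integral of $\partial_i\eta\,\langle\psi_0,[e_i,e_j]\cdot\partial_j\psi\rangle$ vanishes, by integration by parts and skew-symmetry. By Lemma \ref{flux} and (\ref{small}),
\[-\int_{A_\rho} d\eta(\bar U+2Y)\,dv_{\bar g}=16\pi e(a)+o(1).\]
All remaining terms are bounded by
\[\frac C\rho\int_{A_\rho}|\psi_1||\partial\psi|+\Xi_1(|\psi_0||\psi_1|+|\psi_1|^2)+\Xi_0|\psi||\partial\psi|+\Xi_0\Xi_1|\psi|^2 .\]
By the Cauchy--Schwarz inequality and (\ref{small}), this has the same bound as (\ref{poin}). Finally, (\ref{poin}) gives
\[\avg_{A_\rho}|\psi|^2\le(1+o(1))|\psi_0|^2+\frac C\rho\int_{A_\rho}|\nabla\psi|^2 ,\]
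and the lemma follows.
\end{proof}

\noindent{\em Proof of Theorem \ref{lower}.} Fix a small $\epsilon>0$ and an integer $N\geq C/\epsilon$, with $C$ as in Lemma \ref{annulus}. For $\rho$ large and then $n$ large, average that lemma over the annuli $A^j=A_{2^j\rho}$, $0\le j<N$. These do not overlap, so (\ref{coer}) gives
\[(1+\epsilon)\int_G\en(\psi)\geq\frac{16\pi e(a)-\epsilon}{N}\sum_j\avg_{A^j}|\psi|^2 .\]
Split $\en=\epsilon\,\en+(1-\epsilon)\en$ and use (\ref{coer}) on the first part. We see that (\ref{hyp}) holds with
\[V=\frac\kappa N\sum_j\frac{\mathbf 1_{A^j}}{\mathrm{vol}(A^j)},\qquad\kappa=\frac{1-\epsilon}{1+\epsilon}\,(16\pi e(a)-\epsilon).\]
Theorem \ref{scalar} yields
\[16\pi E(\Sigma_n,\tau_n)\geq\epsilon\int_{G^\circ}|\nabla w|^2+\frac\kappa N\sum_j\avg_{A^j}w^2 .\]
In particular, $\int|\nabla w|^2\le C/\epsilon$. The oscillation of $f_n$ on $A^j$ is at most $C2^j\rho$. So Lemma \ref{hardy} gives $\avg_{A^j}(1-w)^2\le C/(\epsilon\rho)$. Let $n\to\infty$, then $\rho\to\infty$, and then $\epsilon\to0$. We conclude that
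\begin{equation}\label{final}
\lim_{n\to\infty}E(\Sigma_n,\tau_n)\geq e(a)\geq\madm .
\end{equation}
\hfill$\Box$\medskip

Since $e(a)=\madm$ only for $a=P/\madm$, inequality (\ref{final}) also identifies the limiting observer.

\begin{cor}
In Theorem \ref{lower}, suppose $E(\Sigma_n,\tau_n)\to\madm>0$. Then a subsequence of the Jang solutions converges near infinity, modulo constants, to a solution whose gradient tends to $P/\madm$.
\end{cor}

If $\Sigma$ has positive Gauss curvature, then $\tau=0$ is admissible, because $h=H\cosh\theta_f-\tr_\Sigma k\sinh\theta_f>0$. Its energy is the Liu--Yau mass.

\begin{cor}
If the surfaces in Theorem \ref{lower} have positive Gauss curvature, the lower limit of their Liu--Yau masses is at least $\madm$.
\end{cor}

\section{Explicit computation on large convex surfaces}\label{convex}

Let $K\subset\R^3$ be a compact convex body with the origin in its interior and with smooth boundary of positive Gauss curvature. Let $\Sigma_\lambda=\partial(\lambda K)$. For large $\lambda$, this surface satisfies $H>|\tr_{\Sigma_\lambda}k|$ and has an isometric embedding $X_\lambda$ into $\R^3$. We consider the time functions
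\[\tau_\lambda=a\cdot X_\lambda,\qquad a\in\R^3 .\]
In the notation of \cite{wy3}, they correspond to $T_0=(\sqrt{1+|a|^2},-a)$.

Rescale by $1/\lambda$, so that the surface becomes $\partial K$, and put $\varepsilon=\lambda^{-q}$. Near $\partial K$ we have $\|\gamma\|_{C^3}+\|k\|_{C^1}=O(\varepsilon)$. By Nirenberg's estimate \cite[p.~353]{ni}, a metric that is $C^{2,\alpha}$-close to that of $\partial K$ has an isometric embedding whose $C^{2,\alpha}$ distance from the inclusion is at most a constant times the distance between the metrics. We normalize $X_\lambda$ by a rigid motion so that, after rescaling,
\begin{equation}\label{nir}
\|X_\lambda-x\|_{C^{2,\alpha}(\partial K)}=O(\varepsilon).
\end{equation}
The metric $\hat\sigma$ is induced by $LX_\lambda$, where $L=(I+a\otimes a)^{1/2}$. In particular, it has positive Gauss curvature.

\subsection{The limit of the energy}

For a ball and decay of order one, the next result is the theorem of \cite{wy3}. For $k=0$ and $a=0$ it is the limit of the Brown--York mass, found in \cite{fst} for coordinate spheres and in \cite{hmt} for convex surfaces.

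\begin{thm}\label{energy}
For every $a\in\R^3$,
\[\lim_{\lambda\to\infty}E(\Sigma_\lambda,\tau_\lambda)=\sqrt{1+|a|^2}\,E-a\cdot P .\]
\end{thm}

\begin{proof}
We work in the rescaled picture. By (\ref{nir}), $\tau_\lambda$ has an extension $f=a\cdot x+\phi$ near $\partial K$ with $\|\phi\|_{C^2}=O(\varepsilon)$. For flat data and $\phi=0$, the function $\theta_f$ solves (\ref{canon}), because $\Delta(a\cdot x)=-H\,a\cdot\nu$. Hence $\theta_f$ differs from the canonical gauge by $O(\varepsilon)$ in $C^0$. After an integration by parts, $\mathcal G$ contains no derivatives of $\theta$, so $\mathcal G(\tau_\lambda,\theta_f)=\min\mathcal G+O(\varepsilon^2)$. By (\ref{bdry}),
\[8\pi E(\partial K,\tau_\lambda)=\int\hat H-\int\tilde H+\int\langle Y,\tilde\nu\rangle+O(\varepsilon^2).\]

Let $\bar\sigma,\bar A,\bar H,\bar\nu$ be the data of $\partial K$ in the flat metric $\bar g$. The first variation of total mean curvature under a change of the ambient metric gives
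\[\int\tilde H=\int\bar H+\frac12\int\langle\bar H\bar\sigma-\bar A,\tilde\gamma\rangle-\frac12\int\langle\bar U,\bar\nu\rangle+O(\varepsilon^2).\]
Its first variation under a change of the embedding, together with (\ref{nir}), gives
\[\int\hat H=\int\bar H+\frac12\int\langle\bar H\bar\sigma-\bar A,\hat\sigma-\bar\sigma\rangle+O(\varepsilon^2).\]
The tangential part of $\tilde\gamma$ is $\hat\sigma-\bar\sigma$. Therefore
\[8\pi E(\partial K,\tau_\lambda)=\frac12\int_{\partial K}\langle\bar U+2Y,\bar\nu\rangle_{\bar g}\,dv_{\bar\sigma}+O(\varepsilon^2).\]
Undoing the rescaling turns the error into $O(\lambda^{1-2q})$, which tends to zero. Lemma \ref{flux} completes the proof.
\end{proof}

\subsection{Admissibility of the linear time functions}

\begin{pro}\label{adm}
For each $a$, the function $\tau_\lambda$ is admissible when $\lambda$ is large.
\end{pro}

\begin{proof}
Let $f_\lambda$ be a Jang solution for $\tau_\lambda$, rescaled by $1/\lambda$. By Lemma \ref{barrier}, it is defined and uniformly bounded on $K\cap\{r\geq\rho_0/\lambda\}$. The rescaled data tend to flat data away from the origin, $\partial K$ is strictly mean convex, and the boundary values are bounded in $C^{2,\alpha}$. The standard boundary barriers, gradient estimates and Schauder estimates therefore bound $f_\lambda$ in $C^{2,\alpha}$ on compact subsets of $K\setminus\{0\}$, up to $\partial K$. See \cite[\S 2]{ei} and \cite[Proposition 2.1]{ch}.

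Any subsequential limit $f$ is a bounded solution of $\dv v=0$ on $K\setminus\{0\}$, equal to $a\cdot x$ on $\partial K$. Let $\zeta$ be a cutoff that vanishes near the origin. Testing the equation with $\zeta\,(f-a\cdot x)$ gives
\[\int\zeta\,(v-u)\cdot(Df-a)\le C\int|D\zeta| .\]
The right side tends to zero as the cutoff shrinks. The integrand on the left is nonnegative, and $(v-u)\cdot(Df-a)$ vanishes only where $Df=a$. Thus $f=a\cdot x$.

Consequently $f_\lambda\to a\cdot x$ in $C^2$ near $\partial K$. So $Y\to0$ and $h\to\bar H>0$ uniformly on $\partial K$.
\end{proof}

\subsection{Evaluating the quasilocal mass}

\begin{thm}\label{main}
Let $(M,g,k)$ satisfy the dominant energy condition and be asymptotically flat of order $q>1/2$, as in \S 3. For every $K$ as above, and in particular for coordinate spheres,
\[\lim_{\lambda\to\infty}m(\Sigma_\lambda)=\sqrt{E^2-|P|^2}.\]
\end{thm}

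\begin{proof}
Theorem \ref{energy} and Proposition \ref{adm} give $\limsup m(\Sigma_\lambda)\le e(a)$ for every $a$. Since admissible energies are nonnegative, this shows again that $E\geq|P|$. Taking the infimum over $a$ gives $\limsup m(\Sigma_\lambda)\le\madm$.

For the reverse inequality, let $\lambda_n\to\infty$ and choose admissible $\tau_n$ with $E(\Sigma_{\lambda_n},\tau_n)\le m(\Sigma_{\lambda_n})+1/n$. Theorem \ref{lower} gives $\liminf m(\Sigma_{\lambda_n})\geq\madm$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aem} L. Andersson, M. Eichmair and J. Metzger, {\em Jang's equation and its applications to marginally trapped surfaces}, arXiv:1006.4601.

\bibitem{ba} R. Bartnik, {\em The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{bc} R. Bartnik and P. T. Chru\'sciel, {\em Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. 579 (2005), 13--73.

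\bibitem{cwy1} P.-N. Chen, M.-T. Wang and S.-T. Yau, {\em Evaluating quasilocal energy and solving optimal embedding equation at null infinity}, arXiv:1002.0927.

\bibitem{cwy2} P.-N. Chen, M.-T. Wang and S.-T. Yau, {\em Minimizing properties of critical points of quasi-local energy}, arXiv:1302.5321.

\bibitem{ch} T.-K. A. Chow, {\em Quasilocal mass and rigidity for spin initial data sets}, arXiv:2612.15231.

\bibitem{ei} M. Eichmair, {\em The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009), 551--583.

\bibitem{fst} X.-Q. Fan, Y. Shi and L.-F. Tam, {\em Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. 17 (2009), 37--72.

\bibitem{hkk} S. Hirsch, D. Kazaras and M. Khuri, {\em Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. 122 (2022), 223--258.

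\bibitem{hmt} S. Hirsch, P. Miao and T.-Y. Tsang, {\em Mass of asymptotically flat 3-manifolds with boundary}, arXiv:2009.02959.

\bibitem{mi} P. Miao, {\em Measuring mass via coordinate cubes}, Comm. Math. Phys. 379 (2020), 773--783.

\bibitem{mtx1} P. Miao, L.-F. Tam and N. Xie, {\em Some estimates of Wang--Yau quasilocal energy}, arXiv:0909.0880.

\bibitem{mtx2} P. Miao, L.-F. Tam and N. Xie, {\em Critical points of Wang--Yau quasi-local energy}, arXiv:1003.5048.

\bibitem{ni} L. Nirenberg, {\em The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953), 337--394.

\bibitem{sy} R. Schoen and S.-T. Yau, {\em Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981), 231--260.

\bibitem{st} Y. Shi and L.-F. Tam, {\em Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.

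\bibitem{wy1} M.-T. Wang and S.-T. Yau, {\em Quasilocal mass in general relativity}, Phys. Rev. Lett. 102 (2009), 021101.

\bibitem{wy2} M.-T. Wang and S.-T. Yau, {\em Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.

\bibitem{wy3} M.-T. Wang and S.-T. Yau, {\em Limit of quasilocal mass at spatial infinity}, Comm. Math. Phys. 296 (2010), 271--283.

\bibitem{wi} E. Witten, {\em A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\bibitem{zay} B. Zhao, L. Andersson and S.-T. Yau, {\em Some remarks on Wang--Yau quasi-local mass}, arXiv:2402.19310.

\end{thebibliography}

\end{document}
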